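\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Large time behavior in arbitrary domains]
{Large time behavior of the Dirichlet problem for viscous Hamilton-Jacobi
equations: all superlinear exponents and all bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract }
We determine the large time behavior of the Dirichlet problem for
$u_t-\Delta u+|Du|^m=f$, for every $m>1$ and every bounded domain, with no
assumption on the boundary. When the ergodic constant $c$ is nonnegative,
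$u(\cdot,t)-u(x_0,t)$ converges to a profile independent of the initial and
boundary data. When $c>0$, an integral test on the stationary solutions decides
whether $u+ct$ converges, and gives an equivalent of $u+ct$ otherwise. In
dimension at least two, convergence holds in all domains if and only if $m\ge2$.
In $C^2$ domains we obtain explicit asymptotics in the regimes $m\le 3/2$ and
$c=0$, where Barles, Porretta and Tabet Tchamba had shown that convergence can
fail.
\end{small}

\section{Introduction}

We consider the problem
\begin{equation}\label{E}
\left\{\begin{array}{rll}
u_t-\Delta u+|Du|^m&=f(x)&\hbox{ in }\Omega\times(0,+\infty),\\
u(x,0)&=u_0(x)&\hbox{ in }\Omega,\\
u(x,t)&=g(x)&\hbox{ on }\partial\Omega\times(0,+\infty),
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is bounded, open and connected, $m>1$,
$f,u_0\in C(\overline\Omega)$ and $g=u_0|_{\partial\Omega}$. The boundary
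condition may be lost, so $u$ is understood as the maximal subsolution
(Definition \ref{def}). In a $C^2$ domain this is the viscosity solution of
Barles \& Da Lio \cite{BD}. Its behavior as $t\to+\infty$ is related to the
stationary problems
\begin{equation}\label{S}
-\Delta w+|Dw|^m=f+\lambda\ \hbox{ in }\Omega,\qquad w=g\ \hbox{ on }\partial\Omega,
\end{equation}
and to the ergodic constant
\begin{equation}\label{c}
c=\inf\{\lambda:\ -\Delta v+|Dv|^m\le f+\lambda\hbox{ in }\Omega
\hbox{ for some bounded }v\}.
\end{equation}

Let us recall what is known when $\Omega$ is of class $C^2$. Then $c$ is the
constant of the state constraint problem of Lasry \& Lions \cite{LL}. For $m>2$,
Tabet Tchamba \cite{T} proved that $u$ converges if $c\le0$ and that $u+ct$
converges if $c>0$; see also Souplet \& Zhang \cite{SZ} and Barles \cite{B}. The
range $1<m\le2$ was studied by Barles, Porretta \& Tabet Tchamba \cite{BPT}. They
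proved that $u$ converges if $c<0$ and, for Lipschitz $f$, that $u+ct$ converges
if $c>0$ and $m>3/2$. In the other cases they proved that $u/t\to-c$, with lower
bounds for $u+ct$. They also discovered that $u+ct$ may tend to $-\infty$, by
showing that these bounds are optimal in star-shaped domains under a sign
condition on $f+c$. For the discounted stationary problem, Porretta \cite{P}
obtained the convergence of the normalized solutions for all $1<m\le2$.

For $m\le 3/2$, and for $c=0$ and $m<2$, this leaves open whether $u$ has an
asymptotic profile, whether $u+ct$ always diverges, and what its exact
asymptotics are. Moreover, the proofs in \cite{T,BPT} rest on barriers made from
the distance to a $C^2$ boundary.

We answer these questions and remove the assumption on $\Omega$. Fix
$x_0\in\Omega$ and, for $\lambda>c$, let $w_\lambda$ be the maximal subsolution
of \eqref{S}. If $w_\lambda(x_0)\to-\infty$ as $\lambda\downarrow c$, define
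$\Lambda(s)$ for large $s$ by $w_{\Lambda(s)}(x_0)=-s$, and let $S$ solve
\begin{equation}\label{ode}
S'(t)=\Lambda(S(t))\qquad\hbox{for large }t.
\end{equation}
For every $m>1$ and every $\Omega$ we prove the following (Theorem \ref{main}).
\begin{itemize}
\item[(i)] If $c<0$, then $u\to w_0$ uniformly. If $c\ge0$, then
$u(\cdot,t)-u(x_0,t)$ converges locally uniformly to a solution $\varphi$ of the
ergodic equation, which does not depend on $u_0$ or $g$.
\item[(ii)] If $c>0$, then $u+ct$ converges locally uniformly if and only if
\begin{equation}\label{test}
\int_c^{c+1}|w_\lambda(x_0)|\,d\lambda<+\infty .
\end{equation}
Otherwise
$\displaystyle u(x,t)+ct\sim-\frac1c\int_c^{c+1}\min\{ct,|w_\lambda(x_0)|\}\,d\lambda$.
\item[(iii)] If $c=0$, then $u$ converges when $w_\lambda(x_0)$ stays bounded as
$\lambda\downarrow 0$. Otherwise $u(x,t)\sim-S(t)$.
\end{itemize}
Condition \eqref{test} holds in every domain when $m\ge2$. For each $m<2$ and
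$N\ge2$ it fails in some domain (Corollary \ref{cor}). In a $C^2$ domain with
$m<2$, $|w_\lambda(x_0)|$ has order $(\lambda-c)^{-\frac{2-m}{m-1}}$, which
accounts for the exponent $3/2$ of \cite{BPT}. In that case we prove that
$u(\cdot,t)-w_{\Lambda(S(t))}\to0$ uniformly up to the boundary, and we compute
the leading terms of $S$ with their constants (Theorem \ref{smooth}). A second
critical exponent, $m=\sqrt2$, appears in this expansion.

The reason behind \eqref{ode} is that $-u_t$ becomes almost constant in space.
Then $u(\cdot,t)$ is close to $w_\lambda$ with $\lambda=-u_t$, and evaluating at
$x_0$ gives \eqref{ode}. In a general domain, our only information near the
boundary is that the complement of a large compact set has small measure. As in
the linear theory of Berestycki, Nirenberg \& Varadhan \cite{BNV}, this provides
a strict subsolution there. We use it in convex combinations whose weights depend
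on time. The main construction, in Section \ref{lowerpos}, is a subsolution given
by a quadratic mean of the whole family $(w_\lambda)$.

Section \ref{prel} contains the definition of the solutions and their basic
properties. Section \ref{stat} describes $w_\lambda$ as $\lambda\downarrow c$.
The convergence theorems are stated and proved in Section \ref{conv}.

\section{Preliminaries}\label{prel}

We write
\[
H(\xi)=|\xi|^m,\qquad P(v)=-\Delta v+H(Dv)-f .
\]
The notation $W^{2,p}$ means $W^{2,p}$ for all finite $p$. We use freely the
linear theory for the Laplace and heat operators with a bounded drift: $L^p$
estimates, maximum principles and Harnack inequalities.

Differential inequalities, including the one in \eqref{c}, are required in the
sense of distributions, for locally Lipschitz functions. The constant $c$ is
finite: $v=0$ gives $c\le\|f\|_\infty$, and testing with $\zeta^{m/(m-1)}$, for a
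cutoff $\zeta$, gives a lower bound. By Kato's inequality, the maximum of two
subsolutions is a subsolution. By convexity, if $v=\sum\beta_i(t)v_i$ with
$\beta_i\ge0$ and $\sum\beta_i=1$, then
\begin{equation}\label{comb}
v_t+P(v)\le\sum\beta_i\big(\partial_tv_i+P(v_i)\big)+\sum\beta_i'v_i .
\end{equation}

Let $\Omega_k\Subset\Omega$ be smooth domains increasing to $\Omega$. Let
$-\Delta\vartheta_k=1$ in $\Omega_k$, $\vartheta_k=0$ on $\partial\Omega_k$, and
let $\vartheta$ be the increasing limit of $\vartheta_k$. Following \cite{BNV},
we use $\vartheta$ to express the inequality ``$v\le g$ on $\partial\Omega$''.

\begin{definition}\label{def}
A function $v$ on $\Omega\times[t_0,t_1]$ is admissible if it is bounded,
Lipschitz on $K\times[t_0,t_1]$ for each compact $K\subset\Omega$, and if for
each $\eta>0$ there is $C$ such that $v\le u_0+\eta+C\vartheta$. The same term
applies to functions of $x$ alone.

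The solution $u$ of \eqref{E} is the supremum of the admissible $v$, defined on
intervals $[0,T]$, such that $v_t+P(v)\le0$ and $v(\cdot,0)\le u_0$. For
$\lambda>c$, $w_\lambda$ is the supremum of the admissible $v(x)$ such that
$P(v)\le\lambda$.
\end{definition}

If $u_0$ is replaced by $\tilde u_0$, the definition gives
\begin{equation}\label{contr}
\|u-\tilde u\|_\infty\le\|u_0-\tilde u_0\|_\infty,\qquad
\|w_\lambda-\tilde w_\lambda\|_\infty\le\|u_0-\tilde u_0\|_\infty .
\end{equation}
\emph{Until Section \ref{general} we assume in all proofs that
$u_0\in C^2(\R^N)$.}

\subsection{Gradient bounds}

Let $H_k(\xi)=|\xi|^m$ for $|\xi|\le k$ and $H_k(\xi)=k^m+mk^{m-1}(|\xi|-k)$
otherwise. Then $H_k\le H$ and $H_k$ is Lipschitz. Estimates such as (i) below go
back to \cite{L,LL}. We give a proof which also covers $H_k$.

\begin{lemma}\label{grad}
{\rm(i)} If $v\in W^{2,p}_{loc}(\Omega)$ and $|P(v)|\le R$, then
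$|Dv|\le C\,{\rm dist}(\cdot,\partial\Omega)^{-\frac1{m-1}}$, where $C$ depends
only on $N$, $m$, $R$, $\|f\|_\infty$ and ${\rm diam}\,\Omega$.

{\rm(ii)} If $v_k\in W^{2,p}(B_{3r})$ and
$|v_k|+|-\Delta v_k+H_k(Dv_k)|\le R$, then $(Dv_k)$ is bounded in $B_r$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{grad}]
In case (i) put $\theta=m-1$ and read $H$ for $H_k$. In case (ii) put
$\theta=\min(1,m-1)$, and note that linear estimates at scale $k^{1-m}$ give
$|Dv_k|\le Ck^{m-1}$ in $B_{2r}$.

If the conclusion fails, the doubling lemma \cite[Lemma 5.1]{PQS}, applied to
$|Dv|^\theta$, gives functions $v_j$ and points $y_j$ such that
$p_j=|Dv_j(y_j)|\to\infty$ and $|Dv_j|\le2^{1/\theta}p_j$ in
$B(y_j,jp_j^{-\theta})$. View $H_k$ as a function of $|\xi|$ and set
$r_j=p_j/H_{k_j}(p_j)$. In both cases $r_j\le Cp_j^{-\theta}$. The functions
$\tau\mapsto H_{k_j}(p_j\tau)/H_{k_j}(p_j)$ are convex and lie between
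$\min(\tau,\tau^m)$ and $\max(\tau,\tau^m)$. So a subsequence of
$(v_j(y_j+r_j\,\cdot)-v_j(y_j))/(r_jp_j)$ converges in $C^1_{loc}$ to a solution
of $\Delta v=h(|Dv|)$ in $\R^N$. Here $Dv$ is bounded, $|Dv(0)|=1$, and $h$ is
convex, increasing, and positive on $(0,\infty)$.

After a rotation, $a=\sup\partial_1v>0$. Replacing $v$ by a limit of normalized
translates, we may assume that this supremum is attained. Since
$|\Delta\partial_1v|\le C|D\partial_1v|$, the strong maximum principle gives
$\partial_1v\equiv a$. Then $\Delta v\ge h(a)>0$, and integration over large balls
contradicts the boundedness of $Dv$.
\end{proof}

\subsection{Existence and comparison}

\begin{proposition}\label{exist}
Let $u_0\in C^2(\R^N)$ and $C_0=1+\sup_\Omega(|\Delta u_0|+|Du_0|^m+|f|)$.
\begin{itemize}
\item[(i)] On each $[0,T]$, $u$ is an admissible solution of $u_t+P(u)=0$.
Moreover $|u_t|\le C_0$, $u\le u_0+C_0\vartheta$, and
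$u(\cdot,t)-u(x_0,t)$ is bounded in $W^{2,p}_{loc}(\Omega)$ uniformly in $t$.
\item[(ii)] $w_\lambda\in W^{2,p}_{loc}(\Omega)$ is an admissible solution of
$P(w_\lambda)=\lambda$, nondecreasing and concave in $\lambda$. If $v$ is
admissible, $v_t+P(v)\le\lambda$ and $v(\cdot,t_0)\le w_\lambda$, then
$v\le w_\lambda$ for $t\ge t_0$.
\item[(iii)] Let $K\subset\Omega$ be compact, possibly empty, and let $v$ be
admissible on $[t_0,t_1]$. If $v_t+P(v)\le0$ outside $K$, and $v\le u$ both on
$K\times[t_0,t_1]$ and at time $t_0$, then $v\le u$. Likewise, if $v(x)$ is
admissible, $P(v)\le\lambda$ outside $K$ and $v\le w_\lambda$ on $K$, then
$v\le w_\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{exist}]
(i) Let $v$ be a competitor in the definition of $u$. The functions
$v-u_0-C_0t$ and $v-u_0-C_0\vartheta$ are subcaloric and initially nonpositive.
In $\Omega_k$ they lie below the harmonic function
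$\eta+C(\vartheta-\vartheta_k)$. Letting $k\to\infty$ and then $\eta\to0$, we get
$v\le\bar u:=u_0+C_0\min(t,\vartheta)$.

Let $u^k$ solve $u^k_t-\Delta u^k+H_k(Du^k)=f$ in $\Omega_k\times(0,\infty)$, with
$u^k=\bar u$ on the parabolic boundary. Comparison gives $v\le u^k$ and
$u_0-C_0t\le u^k\le\bar u$. Comparison with time translates then gives
$|u^k_t|\le C_0$. By Lemma \ref{grad}(ii) on each time slice, a subsequence
converges locally uniformly, together with the gradients, to an admissible
solution. This solution lies above every $v$, so it is $u$. The last assertion
follows from Lemma \ref{grad}(i).

(ii) Argue in the same way with the solutions $w^k$ of
$-\Delta w^k+H_k(Dw^k)=f+\lambda$ in $\Omega_k$ that equal
$u_0+(C_0+|\lambda|)\vartheta$ on $\partial\Omega_k$. They lie above every
stationary competitor, and competitors exist since $\lambda>c$. They also lie
above every $v$ as in the statement. Monotonicity and concavity follow from the
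definition and the convexity of $P$.

(iii) For $\eta>0$, the function $\max(u,v-\eta)$, extended by $u$ for $t\le t_0$,
is a competitor. The same is true of $\max(w_\lambda,v-\eta)$.
\end{proof}

\begin{remark}\rm
If $\Omega$ is $C^2$, the generalized viscosity solution of \cite{BD} is at most
$g$ on $\partial\Omega$. It therefore lies below $\bar u$, below each $u^k$, and
below $u$. Conversely, the upper semicontinuous envelope of $u$ is a viscosity
subsolution, so the two solutions coincide by the comparison principle
\cite[Theorem 2.1]{T}.
\end{remark}

\subsection{A strict subsolution near the boundary}

Set $A_0=1+\|f+c\|_\infty$.

\begin{lemma}\label{chi}
For each $M\ge1$ there are a compact set $K_M\subset\Omega$ containing $x_0$ and a
function $\chi=\chi_M\in W^{2,p}_{loc}(\R^N)$ such that, in $\Omega$,
\[
|\chi|\le1,\qquad P(\chi)\le c+A_0\one_{K_M}-M\one_{\Omega\setminus K_M}.
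\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{chi}]
Let $\chi$ be the Newtonian potential with
$\Delta\chi=(M+A_0)\one_{\Omega\setminus K_M}$. If $|\Omega\setminus K_M|$ is
small enough, then $|\chi|\le1$ and $|D\chi|\le1$ in $\Omega$.
\end{proof}

\section{The stationary ergodic problem}\label{stat}

We set $s_\lambda=-w_\lambda(x_0)$ and $\Phi_\lambda=w_\lambda+s_\lambda$. The
function $s_\lambda$ is convex and nonincreasing. If it is unbounded as
$\lambda\downarrow c$, its inverse $\Lambda$ is defined for large $s$, is convex,
and decreases to $c$. We then write
\[
w^s=w_{\Lambda(s)},\qquad\Phi^s=w^s+s,\qquad e(s)=\Lambda(s)-c .
\]
By convexity,
\begin{equation}\label{slope}
s|\Lambda'(s)|\le2e(s/2)\to0\quad\hbox{as }s\to\infty .
\end{equation}

\begin{theorem}[The ergodic profile]\label{erg}
Let $m>1$ and $u_0\in C^2(\R^N)$.
\begin{itemize}
\item[(i)] There is a solution $\varphi\in W^{2,p}_{loc}(\Omega)$ of
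$P(\varphi)=c$ with the following property. If each $v_n$ is bounded,
$P(v_n)\le\lambda_n$ with $\lambda_n\to c$, and $(v_n-v_n(x_0))$ is precompact in
$C^1_{loc}(\Omega)$, then $v_n-v_n(x_0)\to\varphi$. In particular
$\Phi_\lambda\to\varphi$ as $\lambda\downarrow c$, and $\varphi$ does not depend
on $u_0$.
\item[(ii)] For $c<\mu<\lambda\le c+1$, $M\ge1$ and $K\subset\Omega$ compact,
\begin{align}
-C\le\Phi_\lambda&\le s_\lambda+C&&\hbox{in }\Omega,\label{b1}\\
|\Phi_\lambda-\Phi_\mu|&\le C_K(\lambda-\mu)&&\hbox{in }K,\label{b2}\\
\Phi_\lambda-\Phi_\mu&\le(\lambda-\mu)\big(\Phi_\lambda/M+C_M\big)
&&\hbox{in }\Omega.\label{b3}
\end{align}
\end{itemize}
\end{theorem}

For $1<m<2$ we use the constants of \cite{LL},
\[
\alpha=\frac{2-m}{m-1},\qquad C_*=\frac{(\alpha+1)^{\alpha+1}}{\alpha}.
\]
They satisfy $m(\alpha+1)=\alpha+2$ and $(\alpha C_*)^{m-1}=\alpha+1$.

\begin{theorem}[Growth of the stationary solutions]\label{growth}\text{}
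\begin{itemize}
\item[(i)] If $m\ge2$, then $s_\lambda\le C(1+|\log(\lambda-c)|)$ for
$c<\lambda\le c+1$.
\item[(ii)] If $1<m<2$ and $N\ge2$, there is a bounded domain in which
\eqref{test} fails for every constant $f$.
\item[(iii)] Let $1<m<2$ and let $\Omega$ be $C^2$. There is a positive solution
$\rho$ of $\Delta\rho+{\rm div}(\rho\,DH(D\varphi))=0$ with $\int_\Omega\rho=1$,
and
\[
\kappa=(\alpha+1)^{\alpha+2}C_*^{1/\alpha}\lim_{\tau\to0}\tau^{-\alpha-2}
\int_{\{{\rm dist}(\cdot,\partial\Omega)=\tau\}}\rho
\]
exists in $(0,\infty)$. We have $s_\lambda\to\infty$ as $\lambda\downarrow c$ and,
for some $\nu>1$,
\begin{equation}\label{exp}
\Lambda(s)=c+\kappa s^{-1/\alpha}+O(s^{-\nu/\alpha}).
\end{equation}
If $m<3/2$, one can take $\nu=m$. If in addition $\varphi$ is constant on some
ball, the remainder is at least $s^{-m/\alpha}/C$ for large $s$.
\end{itemize}
\end{theorem}

The function $\rho$ is the invariant density of the optimal state constrained
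diffusion; its boundary behavior is studied in \cite{PR}. The formula for $\kappa$
is analogous to Hadamard's formula for the first eigenvalue. See \cite{BKT} for
the dependence of $c$ on the domain when $m>2$.

\subsection{The ergodic profile}

We first show that a strict inequality on one ball can be spread over the whole
domain.

\begin{lemma}\label{spread}
Let $(Dv_n)$ be bounded in $L^\infty_{loc}(\Omega)$. Suppose that
$P(v_n)\le\lambda_n-\eta\one_B$, where $\lambda_n\to\lambda$, $\eta>0$ and
$B\Subset\Omega$ is a ball. Then there are $\theta\in(0,1)$, $\eta'>0$ and a
bounded function $\zeta$ such that $P((1-\theta)v_n+\zeta)\le\lambda-\eta'$ for
large $n$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{spread}]
Choose $M$ with $c-M\le\lambda-1$, and a smooth domain $G\Subset\Omega$ containing
$K_M\cup\overline B$. Let $b_0$ be the Lipschitz constant of $H$ on the ball of
radius $1+\sup_n\|Dv_n\|_{L^\infty(G)}$. Solve
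\[
-\Delta\psi+b_0|D\psi|+\psi=\one_B\ \hbox{ in }G,\qquad\psi=0\ \hbox{ on }\partial G.
\]
Then $\psi>0$ in $G$, and its extension by zero is a subsolution of this equation
in $\Omega$. For small $\tau>0$ we obtain $P(v_n+\tau\psi)\le\lambda_n-\tau\psi$.
With $\zeta=(1-\theta)\tau\psi+\theta\chi$,
\[
P((1-\theta)v_n+\zeta)\le\lambda+o(1)-(1-\theta)\tau\psi
+\theta\big(C\one_{K_M}-\one_{\Omega\setminus K_M}\big).
\]
Since $\min_{K_M}\psi>0$, it suffices to take $\theta$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{erg}]
(i) Suppose that two sequences $(v_n)$, $(\tilde v_n)$ as in the statement have
different limits after normalization. The gradients of the limits differ on some
closed ball. By strict convexity of $H$, Lemma \ref{spread} applies to
$(v_n+\tilde v_n)/2$ with $\lambda=c$, and this contradicts \eqref{c}. So there is
only one possible limit. By Lemma \ref{grad}, $(\Phi_\lambda)$ is bounded in
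$W^{2,p}_{loc}$ as $\lambda\downarrow c$. Hence the limit exists and solves
$P(\varphi)=c$.

(ii) Since $w_\lambda\le w_{c+1}\le C$, we have the upper bound in \eqref{b1} and
$s_\lambda\ge-C$. For large $C_1$, the function $\chi_1-s_\lambda-C_1$ is below
$\min u_0$ in $\Omega$ and below $w_\lambda$ on $K_1$. Proposition
\ref{exist}(iii) gives the lower bound in \eqref{b1}.

Now let $\theta=(\lambda-\mu)/M$ and
\[
z=(1-\theta)w_\lambda+\theta(\chi_M-s_\lambda-C_1)
=w_\lambda-\theta(\Phi_\lambda-\chi_M+C_1).
\]
This function is admissible, and $P(z)\le\lambda-\theta M=\mu$ outside $K_M$.
Hence $z-k\le w_\mu$, where $k=\max_{K_M}(z-w_\mu)^+$. In other words,
\[
y:=k+w_\mu-w_\lambda\ge-\theta(\Phi_\lambda-\chi_M+C_1)\quad\hbox{in }\Omega .
\]
If $k>0$, equality holds at some point of $K_M$. If $k=0$, then $y\le0$. In both
cases $\min_{K_M}y\le C_M\theta$. Moreover $-\Delta y+b\cdot Dy=\mu-\lambda$, with
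$b$ locally bounded uniformly in $\lambda$ and $\mu$. Harnack's inequality,
applied to $y+C\theta$ in subdomains, gives $|y|\le C(\lambda-\mu)$ on each
compact set. Since $\Phi_\lambda-\Phi_\mu=y(x_0)-y$, we obtain \eqref{b2} and
\eqref{b3}.
\end{proof}

\subsection{The threshold $m=2$ in general domains}

\begin{proof}[\bf Proof of Theorem \ref{growth}(i)]
For $m\ge2$ there is $\gamma\in(0,1]$ such that, for all $\theta\in[0,1]$,
\[
H((1-\theta)\xi+\theta\xi')\le(1-\theta)H(\xi)+\theta H(\xi')
-\gamma\theta(1-\theta)|\xi-\xi'|^m .
\]
For $s\ge0$ let $F(r)=-\gamma^{-1}\log(\exp(-\gamma r)+\exp(-\gamma s))$. Then
$F'=1-\theta$ and $F''=-\gamma\theta(1-\theta)$, where
$0<\theta(r)\le\min(1,\exp(\gamma(r-s)))$. Put $V=\varphi-\chi_1$ and
$Z=\chi_1+F(V)$. By \eqref{b1}, $-C\le Z\le s+1$. With $\theta=\theta(V)$,
\begin{align*}
P(Z)&\le(1-\theta)c+\theta P(\chi_1)+\gamma\theta(1-\theta)(|DV|^2-|DV|^m)\\
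&\le c+\theta(A_0+1)\one_{K_1}\le c+C\exp(-\gamma s).
\end{align*}
Thus $Z-s-C$ is a competitor for $w_\lambda$ when $\lambda\ge c+C\exp(-\gamma s)$,
and then $s_\lambda\le s+C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{growth}(ii)]
A constant $f$ only shifts $\lambda$ and $c$, so by \eqref{contr} we may take
$f=0$ and $u_0=0$. In the unit ball $G_0$, choose disjoint closed balls $B_j$
shrinking to a point of $\partial G_0$. Let $Z_j$ be a sphere of dimension $N-2$
in the interior of $B_j$, and let $T_j=\{{\rm dist}(\cdot,Z_j)\le r_j\}\subset B_j$.
For small radii $r_j$, the sets
\[
G_n=G_0\setminus\bigcup_{j\le n}T_j,\qquad\Omega=G_0\setminus\bigcup_{j\ge1}T_j
\]
are domains. Let $c_n$ be the ergodic constant of $G_n$. Suppose that
$r_1,\dots,r_{n-1}$ have been chosen.

\noindent1. We show that $c\le c_{n-1}-2\eta_n$ for some $\eta_n\in(0,1)$ which
does not depend on the remaining radii. Let $\varrho={\rm dist}(\cdot,Z_n)$,
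$l=\log^+(\delta/\varrho)$ and $\psi=l^3$. Since $\Delta\varrho=1/\varrho+O(1)$
near $Z_n$,
\[
\Delta\psi=6l\varrho^{-2}+O(l^2\varrho^{-1}),\qquad|D\psi|=3l^2\varrho^{-1}.
\]
As $m<2$, we have $l\varrho+l^{2m-1}\varrho^{2-m}\le C\delta^{2-m}$. So for small
$\delta$ and $c_{n-1}<\lambda\le c_{n-1}+1$, the solutions $w_\lambda$ of the
domain $G_{n-1}$ satisfy
\[
P(w_\lambda+\psi)\le\lambda-\Delta\psi+C(|D\psi|+|D\psi|^m)\le\lambda-l\varrho^{-2}
\quad\hbox{in }G_{n-1}\setminus Z_n .
\]
Apply Lemma \ref{spread} in $G_{n-1}\setminus Z_n$, with
$\lambda\downarrow c_{n-1}$. It gives a function $v$ with
$P(v)\le c_{n-1}-2\eta_n$ which is bounded outside every neighborhood of $Z_n$,
hence in $\Omega$.

\noindent2. Let $\lambda_n=c_{n-1}-\eta_n\ge c+\eta_n$. We show that, if
$\sup_{j\ge n}r_j$ is small enough, the solution in $\Omega$ satisfies
$\inf_\Omega w_{\lambda_n}\le-n/\eta_n$. Otherwise, let these radii tend to $0$
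and use Lemma \ref{grad}. We obtain a bounded solution of $P(w)=\lambda_n$ in
$G_{n-1}\setminus\bigcup_{j\ge n}Z_j$. The bounded subharmonic function $w+C|x|^2$
extends across the polar sets $Z_j$. The extension is in $H^1_{loc}$, and its
Laplacian does not charge polar sets. So $w$ is a bounded weak solution in
$G_{n-1}$. It is locally Lipschitz because $m\le2$ \cite[Chapter 4]{LU}. This
contradicts $\lambda_n<c_{n-1}$.

Choose the radii inductively so that Step 2 applies for every $n$. By
monotonicity and \eqref{b1}, $s_\lambda\ge n/\eta_n-C$ for $c<\lambda\le c+\eta_n$.
So the integral in \eqref{test} is at least $n-C$ for every $n$.
\end{proof}

\subsection{Domains of class $C^2$}\label{C2}

Here $1<m<2$ and $\Omega$ is $C^2$. Let $d\in C^2(\overline\Omega)$ be positive in
$\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Let
$\Omega^\delta=\{d<\delta\}$. We fix $0<\gamma<\min(1,\alpha)$ and, for large $s$,
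define
\[
\eps=(C_*/s)^{1/\alpha},\qquad r=d+\eps,\qquad
X_s=u_0+\tfrac12(C_*r^{-\alpha}-s).
\]
Then $X_s\le u_0$, with equality on $\partial\Omega$, and $X_s\to-\infty$ locally
uniformly as $s\to\infty$. Since $2^{-m}<2^{-1}$, a computation gives $c_*>0$ such
that
\begin{equation}\label{X}
P(X_s)\le C-c_*r^{-\alpha-2}\quad\hbox{in }\Omega .
\end{equation}
Given $\lambda$ and $T$, Proposition \ref{exist}(iii) shows that, for large $s$,
$X_s\le w_\lambda$ and $X_s\le u$ on $[0,T]$. Hence $w_\lambda$ and $u$ take the
boundary value $g$ continuously.

We shall use the interior and boundary gradient estimates for bounded solutions of
$|\Delta v|\le C(1+|Dv|^2)$ with $C^2$ boundary data \cite[Chapter 4]{LU}. They
show that $w_\lambda$ and $u(\cdot,t)$ belong to $W^{2,p}(\Omega)$. They also show
that $s_\lambda\to\infty$ as $\lambda\downarrow c$. Indeed, otherwise $Dw_\lambda$
would be bounded in $\Omega$ uniformly in $\lambda$. For $k$ large and $\tau$
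small we would get $P(w_\lambda+\tau\exp(kx_1))\le\lambda-\eta$ with $\eta>0$
fixed, contradicting \eqref{c}.

The next lemma is a version, for finite boundary values, of the asymptotics of
\cite{LL,PV}.

\begin{lemma}[Boundary layer]\label{layer}
Let $v\in W^{2,p}(\Omega)$ satisfy $|P(v)|\le R$, $v=g$ on $\partial\Omega$ and
$v(x_0)=-s$. Then, uniformly for large $s$,
\[
v+s=C_*r^{-\alpha}(1+O(r^\gamma)),\qquad
Dv=-\alpha C_*r^{-\alpha-1}(Dd+O(r^\gamma)).
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{layer}]
By Lemma \ref{grad}, only a strip $\Omega^\delta$ matters. The functions
$\psi_\pm=C_*r^{-\alpha}\pm r^{\gamma-\alpha}$ satisfy
\[
P(\psi_\pm)=\pm(\alpha-\gamma)(1+\gamma)r^{\gamma-\alpha-2}(1+o(1))
\quad\hbox{as }r\to0 .
\]
The function $v+s$ equals $g+C_*\eps^{-\alpha}$ on $\partial\Omega$ and is bounded
on $\{d=\delta\}$. So for small $\delta$, comparison gives
$\psi_--C\le v+s\le\psi_++C$ in $\Omega^\delta$.

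For $\bar x\in\Omega^\delta$ and $\bar r=r(\bar x)$, the function
$y\mapsto\bar r^{\alpha}(v+s)(\bar x+\bar ry)$ is bounded on the part of its domain
where $|y|<1/2$. It solves an equation of the same form, with bounded right-hand
side and with boundary data bounded in $C^2$. The gradient estimates above give
$|Dv|\le Cr^{-\alpha-1}$. Therefore $z=v+s-C_*r^{-\alpha}$ satisfies
\[
|\Delta z|\le Cr^{-1}|Dz|+Cr^{-\alpha-1},\qquad|z|\le Cr^{\gamma-\alpha},
\qquad z=g\hbox{ on }\partial\Omega .
\]
Linear estimates at the same scale give $|Dz|\le Cr^{\gamma-\alpha-1}$.
\end{proof}

Letting $s\to\infty$, we see that $\varphi$ satisfies the same estimates with
$r=d$. By \cite[Theorem VI.1]{LL}, there is only one pair $(c,\varphi)$ with
$P(\varphi)=c$, $\varphi(x_0)=0$ and $\varphi\to+\infty$ at $\partial\Omega$. So
our pair is the one of Lasry and Lions.

Let $L=-\Delta+b\cdot D$, where $b=\int_0^1DH(\tau Dv_1+(1-\tau)Dv_2)\,d\tau$ and
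$v_1,v_2$ are as in Lemma \ref{layer} with the same $s$. Near the boundary,
$b=-(\alpha+2)r^{-1}(Dd+O(r^\gamma))$, and therefore
\[
Lr^{-\beta}=\beta r^{-\beta-2}\big(\alpha+1-\beta+O(r^\gamma)\big).
\]
So there is $A>0$ such that, for small $\delta$ and $\eps\le\delta$,
\begin{equation}\label{bar}
L(\delta-d)\ge1,\qquad L(r^{-\alpha-1}+Ar^{\gamma-\alpha-1})\ge0
\quad\hbox{in }\Omega^\delta .
\end{equation}

\begin{lemma}\label{der}
For large $s$, the function $q=\partial_s\Phi^s$ satisfies
\[
-C\eps^{\alpha+1}\le q\le C(\eps/r)^{\alpha+1},\qquad\hbox{and}\qquad
|\Lambda'(s)|\le C\eps^{\alpha+1}.
\]
Moreover $e(s)\le C\eps$ and $|D\Phi^s-D\varphi|\le C\eps d^{-\alpha-2}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{der}]
Take $v_1=v_2=w^s$ in $L$. By the implicit function theorem in $W^{2,p}(\Omega)$,
$w_\lambda$ is $C^1$ in $\lambda$. Its derivative solves $Lz=1$ with zero boundary
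values, so it is positive. Thus $\Lambda$ is $C^1$, and
\[
Lq=\Lambda'(s)<0,\qquad q=1\hbox{ on }\partial\Omega,\qquad q(x_0)=0 .
\]
Let $K=\{d\ge\delta\}$, with $\delta$ so small that $x_0\in K$, and let
$n_s=|\Lambda'(s)|+\max_K|q|$. By \eqref{bar},
\[
-n_s\le q\le\max_Kq+C(\eps/r)^{\alpha+1}\quad\hbox{in }\Omega .
\]
Suppose that $n_s/\eps^{\alpha+1}\to\infty$ along a sequence. A subsequence of
$(q,\Lambda')/n_s$ converges locally to $(\bar q,-a)$, where $a\ge0$,
$a+\max_K|\bar q|=1$ and $-\Delta\bar q+DH(D\varphi)\cdot D\bar q=-a$. The
function $\bar q$ attains its supremum in $K$, so it is constant. Hence $\bar q=0$
and $a=0$, which is absurd. This proves the first two bounds.

Integrating them from $s$ to $\infty$ gives $e(s)\le C\eps$ and
$|\Phi^s-\varphi|\le C\eps d^{-\alpha-1}$. Finally, $\Phi^s-\varphi$ solves a
linear equation with drift $O(1/d)$ and right-hand side $e(s)$. Interior estimates
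give the bound on its gradient.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{growth}(iii)]
1. Let $b_\infty=DH(D\varphi)$ and $L_\infty=-\Delta+b_\infty\cdot D$. Solve the
adjoint equation in $\Omega_k$ with boundary value $1$ and normalize at $x_0$. By
Harnack's inequality, a subsequence converges to a positive solution $\rho$ in
$\Omega$. Let $R(\tau)=\int_{\{d=\tau\}}\rho$. Test the equation with functions of
$d$ which vanish near $0$ and are constant for $d\ge\delta$. This gives
\[
R'(\tau)=\int_{\{d=\tau\}}\rho\,(\Delta d-b_\infty\cdot Dd)
=\Big(\frac{\alpha+2}\tau+O(\tau^{\gamma-1})\Big)R(\tau).
\]
Thus $R(\tau)=R_0\tau^{\alpha+2}(1+O(\tau^\gamma))$ with $R_0>0$, and we can
normalize so that $\int\rho=1$.

\noindent2. We have $L_\infty(\Phi^s-\varphi)+Q=e(s)$, where
\[
Q=\mathcal B(D\Phi^s,D\varphi)\ge0,\qquad
\mathcal B(\xi',\xi)=H(\xi')-H(\xi)-DH(\xi)\cdot(\xi'-\xi).
\]
Multiply by $\rho$ and by a cutoff at distance $\tau$ from the boundary, and
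integrate. The terms containing derivatives of the cutoff are
$O(\tau^{-\alpha-2}\tau^{\alpha+3})$. Hence
\[
e(s)=\int_\Omega Q\rho .
\]

\noindent3. Let $d_*=\eps^{1/(1+\gamma)}$ and $\nu_0=1+\gamma/(1+\gamma)$. On
$\{d_*\le d<\delta\}$, Lemma \ref{der} gives $Q\le Cd^{-\alpha-2}(\eps/d)^2$. This
region contributes $O(\eps^2/d_*)=O(\eps^{\nu_0})$.

On $\{d<d_*\}$, let $\xi'$ and $\xi$ be $D\Phi^s$ and $D\varphi$ divided by
$-\alpha C_*d^{-\alpha-1}$, and let $y=d/r$. By Lemmas \ref{layer} and \ref{der},
\[
\xi=Dd+O(r^\gamma),\qquad\xi'=y^{\alpha+1}Dd+O(r^\gamma),\qquad
|\xi'-\xi|\le C\eps/r .
\]
When $|\xi|$ is near $1$ and $\xi'$ is bounded, the gradient of $\mathcal B$ is
$O(|\xi'-\xi|)$. Consequently
\[
Q=(\alpha+1)^{\alpha+2}d^{-\alpha-2}\big(F(y)+O(\eps r^{\gamma-1})\big),\qquad
F(y)=y^{\alpha+2}-1-m(y^{\alpha+1}-1).
\]
Here $F(y)=O((1-y)^2)$ and $F'(y)=(\alpha+2)y^\alpha(y-1)$. An integration by parts
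gives
\[
\int_0^\infty F\Big(\frac\tau{\tau+\eps}\Big)d\tau
=\eps\int_0^1\frac{F(y)\,dy}{(1-y)^2}
=\eps\Big(1-m+\frac{\alpha+2}{\alpha+1}\Big)=\eps .
\]
So $\{d<d_*\}$ contributes
$(\alpha+1)^{\alpha+2}R_0\eps+O(\eps d_*^\gamma+\eps^2/d_*)$. Altogether,
\[
e(s)=\kappa s^{-1/\alpha}+\int_{\{d\ge\delta\}}Q\rho+O(\eps^{\nu_0}).
\]
Since $m<2$, we have $Q\le C|D\Phi^s-D\varphi|^m\le C\eps^m$ on $\{d\ge\delta\}$.
This proves \eqref{exp} with $\nu=\min(m,\nu_0)$. If $m<3/2$, then $\alpha>1$, and
we can choose $\gamma$ so close to $1$ that $\nu_0>m$.

\noindent4. Suppose that $\varphi$ is constant on a ball $B$, which we may take
inside $\{d\ge\delta\}$. In $B$ we have $f+c=0$, $Q=|D\Phi^s|^m$ and
$-\Delta\Phi^s=e(s)-Q\ge\eps/C$. Testing with a cutoff gives
$\int_B|D\Phi^s|\ge\eps/C$. Hence $\int_BQ\rho\ge\eps^m/C$, which proves the last
assertion.
\end{proof}

\section{Convergence as $t\to+\infty$}\label{conv}

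We set
\[
E(s)=\int_c^{c+1}\min\{s,|w_\lambda(x_0)|\}\,d\lambda .
\]
Condition \eqref{test} means that $E$ is bounded. When $\Lambda$ is defined,
$E'(s)=e(s)$ for large $s$. Below, $k_0$ denotes a constant depending on the data.
Limits and equivalents are locally uniform in $\Omega$ unless otherwise stated.

\begin{theorem}[Arbitrary domains]\label{main}
Let $\Omega$ be any bounded domain, $m>1$ and $f,u_0\in C(\overline\Omega)$.
\begin{itemize}
\item[\bf(A)] If $c<0$, then $u(\cdot,t)\to w_0$ uniformly in $\Omega$. If $c\ge0$,
then $u(\cdot,t)-u(x_0,t)\to\varphi$.
\item[\bf(B)] Let $c>0$. If \eqref{test} holds, then $u+ct\to\varphi+k_0$.
Otherwise $u+ct\sim-E(ct)/c\to-\infty$.
\item[\bf(C)] Let $c=0$. If $w_\lambda(x_0)$ is bounded as $\lambda\downarrow0$,
then $u\to\varphi+k_0$. Otherwise $u\sim-S(t)\to-\infty$, where $S$ is any
solution of \eqref{ode}.
\end{itemize}
\end{theorem}

Together with Theorem \ref{growth}(i) and (ii), this gives the following.

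\begin{corollary}\label{cor}
If $m\ge2$ and $c>0$, then $u+ct\to\varphi+k_0$ in every bounded domain. If $1<m<2$
and $N\ge2$, there are a bounded domain and a constant $f$ such that $c>0$ and
$u+ct\to-\infty$ for all $u_0$.
\end{corollary}

\begin{theorem}[Domains of class $C^2$]\label{smooth}
Let $\Omega$ be $C^2$, $1<m<2$, $f,u_0\in C(\overline\Omega)$ and $c\ge0$. There is
a solution $S$ of \eqref{ode}, which is arbitrary if $c=0$, such that
\begin{equation}\label{shadow}
\|u(\cdot,t)-w_{\Lambda(S(t))}\|_{L^\infty(\Omega)}\to0 .
\end{equation}
In particular $u=\varphi-S(t)+o(1)$. If $c=0$, then
$S(t)\sim\big(\kappa t/(2-m)\big)^{2-m}$. If $c>0$, then
\[
S(t)=ct+\left\{\begin{array}{ll}
k_0+o(1)&\hbox{if }m>3/2,\\[1mm]
\dfrac\kappa c\log t+k_0+o(1)&\hbox{if }m=3/2,\\[2mm]
\dfrac{2-m}{3-2m}\,\kappa\,c^{-\frac{m-1}{2-m}}\,t^{\frac{3-2m}{2-m}}
+\mathcal R(t)&\hbox{if }m<3/2,
\end{array}\right.
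\]
where $\mathcal R'(t)=O\big(t^{-\frac{m(m-1)}{2-m}}\big)$. Thus $\mathcal R$ has a
finite limit if $m>\sqrt2$. If $m\le\sqrt2$, then in every $C^2$ domain there is
$f\in C(\overline\Omega)$ for which $c>0$ and $\mathcal R(t)\to+\infty$.
\end{theorem}

We write $\sigma(t)=-u(x_0,t)$ in the proofs.

\subsection{The case of smooth initial data}

\subsubsection{Convergence of the profile}

Let $c^+=\max(c,0)$. For $\lambda>c^+$, comparison gives
$u\ge w_\lambda-\lambda t-C$. Hence $\sigma(t)\le(c^++o(1))t$. Fix $h>0$ and set,
for $t\ge h$,
\[
q_h(x,t)=\frac{u(x,t-h)-u(x,t)}h,\qquad\ell(t)=\sup_\Omega q_h(\cdot,t)^+\le C_0 .
\]

\begin{lemma}\label{speed}
The function $\ell$ is nonincreasing, and its limit is at most $c^+$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{speed}]
By comparison, $u(x,t-h)-h\ell(T)\le u(x,t)$ for $t\ge T$. So $\ell$ is
nonincreasing. Suppose that its limit $a$ exceeds $c^+$. Set
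\[
\delta=\frac{a-c^+}{4C_0},\qquad A_1=c^++A_0,\qquad M=\frac{2A_1}\delta .
\]

\noindent1. Fix $T\ge h$ and let $Y=\ell(T)-q_h$ for $t\ge T$. Then
$0\le Y\le2C_0$. Moreover $Y$ solves a linear parabolic equation whose drift is
locally bounded, uniformly in time. Since $\sigma(t)\le(c^++o(1))t$, the mean of
$Y(x_0,\cdot)$ over $[T,t]$ is at least $a-c^+-o(1)$. So the set of times at which
$Y(x_0,t)\ge(a-c^+)/2$ has lower density at least $\delta$. Apply the parabolic
Harnack inequality with time lag $1$. It gives $y_0\in(0,a]$, \emph{independent of
$T$}, such that
\[
J=\{t\ge T:\ Y(\cdot,t)\ge y_0\hbox{ on }K_M\}
\]
has lower density at least $\delta$.

\noindent2. Let $X=\chi_M-A_1t-1-\|u_0\|_\infty$. It satisfies
$X_t+P(X)\le-M\one_{\Omega\setminus K_M}$, and $0\le u-X\le A_1t+C$. We claim that
\[
Z:=(t-T)Y+\frac{y_0}M(u-X)-y_0\,|J\cap[T,t]|\ge0 .
\]
Indeed, with $\beta_1=\eta(t-T)/h$ and $\beta_2=\eta y_0/M$, the function
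$v=u-\eta Z$ equals
\[
(1-\beta_1-\beta_2)u+\beta_1\big(u(\cdot,t-h)-h\ell(T)\big)+\beta_2X
+\eta y_0|J\cap[T,t]| .
\]
On any bounded time interval, the weights are nonnegative for small $\eta>0$. By
\eqref{comb},
\[
v_t+P(v)\le\eta\big(-Y-y_0\one_{\Omega\setminus K_M}(x)+y_0\one_J(t)\big)\le0 .
\]
The function $v$ is admissible because $y_0\le\ell(T)$, and $v\le u$ at time $T$.
So $v\le u$, which proves the claim.

\noindent3. Divide the inequality $Z\ge0$ by $t-T$, take the infimum in $x$, and
let $t\to\infty$. We obtain
\[
\ell(T)-a\ge y_0(\delta-A_1/M)=y_0\delta/2 .
\]
This is false for large $T$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(A)]
The average $u^h(\cdot,t)=h^{-1}\int_{t-h}^tu(\cdot,\tau)\,d\tau$ is admissible, and
$|u-u^h|\le C_0h$. By Jensen's inequality, $P(u^h(\cdot,t))\le\ell(t)$.

If $c\ge0$, Lemma \ref{speed} and Theorem \ref{erg}(i) give
$u^h(\cdot,t)-u^h(x_0,t)\to\varphi$. We conclude by letting $h\to0$.

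If $c<0$, then $u^h(\cdot,t)\le w_{\ell(t)}\le w_0+C\ell(t)$ by concavity in
$\lambda$, and $\ell(t)\to0$. Letting $h\to0$, we get $u\le w_0+o(1)$ uniformly.
For the opposite inequality, compare $u$ with
$(1-\theta)w_0+\theta(w_{c/2}-C)$, where $\theta=\exp(-\eta t)$. By \eqref{comb},
this is a competitor if $C$ is large and then $\eta>0$ is small.
\end{proof}

From now on $c\ge0$.

\begin{lemma}\label{limit}
If $u+ct$ is bounded from below in $\Omega\times(0,\infty)$, then
$u+ct\to\varphi+k_0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{limit}]
Let $v=u+ct$. There is $C_1>0$ such that $u(\cdot,\tau)\ge u_0-c\tau-C_1$ for all
$\tau$. By comparison, $v(\cdot,t+\tau)\ge v(\cdot,t)-C_1$ for all $t,\tau\ge0$.

Suppose that $v(x_0,t)$ has no finite limit. Then there are $\eta>0$ and
arbitrarily large times $t_0<t_1$ such that $v(x_0,t_1)-v(x_0,t_0)\ge2\eta$. Fix
$M>1+2A_0C_1/\eta$. By part (A), we may assume that
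$v(\cdot,t_1)-v(\cdot,t_0)\ge\eta$ on $K_M$. The average $\hat u$ of $u$ over
$[t_0,t_1]$ then satisfies
\[
P(\hat u)\le c+\frac{C_1\one_{\Omega\setminus K_M}-\eta\one_{K_M}}{t_1-t_0}.
\]
Take the convex combination of $\hat u$ and $\chi_M$ with weights proportional to
$t_1-t_0$ and $\eta/(2A_0)$. It is a bounded subsolution at a level below $c$, which
contradicts \eqref{c}.
\end{proof}

If $s_\lambda$ is bounded as $\lambda\downarrow c$, then \eqref{b1} and
$u\ge w_\lambda-\lambda t-C$ give $u+ct\ge-C$, and Lemma \ref{limit} applies. So we
assume from now on that $s_\lambda\to\infty$. We fix a large $s_*$, with
$\Lambda(s_*)\le c+1$.

\subsubsection{The upper bound}

\begin{lemma}\label{upper}
For $M\ge1$ and $s\ge s_*$, we have $\sigma(T_M(s))\ge s-C$, where
\[
T_M(s)=\int_{s_*}^s\frac{1+|\Lambda'(a)|(a/M+C_M)}{\Lambda(a)}\,da .
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{upper}]
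Choose $C\ge0$ such that $u_0-C\le w^{s_*}$. Suppose that
$u(\cdot,t_0)-C\le w_{\lambda+\delta}$, where
$c<\lambda-\delta<\lambda+\delta\le c+1$. Let
\[
\tau=\frac{\|w_\lambda-w_{\lambda-\delta}\|_\infty}\lambda,\qquad
z=w_{\lambda-\delta}+\frac{t-t_0}\tau(w_\lambda-w_{\lambda-\delta}).
\]
On $[t_0,t_0+\tau]$ we have $z_t+P(z)\le2\lambda$. So $v=(z+u-C)/2$ satisfies
$v_t+P(v)\le\lambda$. By concavity in $\lambda$, $v(\cdot,t_0)\le w_\lambda$.
Proposition \ref{exist}(ii) gives $v\le w_\lambda$. At time $t_0+\tau$ this says
that $u-C\le w_\lambda$, and by the same proposition this inequality persists
afterwards.

By \eqref{b1} and \eqref{b3},
\[
\lambda\tau\le s_{\lambda-\delta}-s_\lambda+\delta(s_\lambda/M+C_M).
\]
Iterate from $\Lambda(s_*)$ to $\Lambda(s)$ and let $\delta\to0$. We find that
$u(\cdot,t)-C\le w^s$ for $t\ge T_M(s)$. It remains to evaluate at $x_0$.
\end{proof}

Suppose that $c>0$ and that $E$ is unbounded. We have $c/\Lambda=1-e/\Lambda$, and
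an integration by parts gives $\int_{s_*}^sa|\Lambda'(a)|\,da\le E(s)+C$. Hence
\[
cT_M(s)\le s-\Big(\frac1c-\frac1M+o(1)\Big)E(s).
\]
For $M>c$ and $t=T_M(s)$ large, this gives $s\ge ct$, so $E(s)\ge E(ct)$. As $M$ is
arbitrary,
\begin{equation}\label{up1}
\sigma(t)-ct\ge(1+o(1))E(ct)/c .
\end{equation}

If $c=0$, then \eqref{slope} gives $T_1(s)\sim\int_{s_*}^sda/\Lambda(a)$. So
$t=T_1(s)$ implies $s=S((1+o(1))t)$. Since $S$ is concave and increases to
$+\infty$,
\begin{equation}\label{up2}
\sigma(t)\ge(1+o(1))S(t).
\end{equation}

\subsubsection{The lower bound when $c=0$}

Fix $M$ and let
\[
U=(1-\theta)\Phi^s+\theta\chi_M-s-C,\qquad\theta=\frac{2\Lambda(s)}M,\qquad
s'=\Big(1+\frac{3A_0}M\Big)\Lambda(s),
\]
where $s(0)$ is large, and $C$ is such that $U\le\min u_0$. We have
$\partial_s\Phi^s\le1$ in $\Omega$ because $w^s$ is nonincreasing in $s$. By
\eqref{b2}, $\partial_s\Phi^s\to0$ on $K_M$. By \eqref{b1} and \eqref{slope},
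$\Lambda'(s)(\chi_M-\Phi^s)\to0$ uniformly. Thus
\[
U_t\le s'\big(o(1)-\one_{K_M}\big),\qquad
P(U)\le\Lambda(s)\Big(\Big(1+\frac{2A_0}M\Big)\one_{K_M}
-\one_{\Omega\setminus K_M}\Big).
\]
So $U$ is a subsolution if $s(0)$ is large enough. It follows that
\[
\sigma(t)\le s(t)+C\le(1+3A_0/M+o(1))S(t).
\]
With \eqref{up2} and part (A), this proves Theorem \ref{main}(C).

\subsubsection{The lower bound when $c>0$}\label{lowerpos}

When $c>0$, the previous construction loses a fixed multiple of $t$. We need a
weight on $\chi$ which is small on $K_M$, but large wherever $\Phi^s$ still depends
on $s$. A quadratic mean in $s$ produces such a weight.

\begin{proposition}\label{lower}
If $c>0$, then for each $\eta>0$ there is $C$ such that
\[
u(x,t)+ct\ge-(1+\eta)^2E(ct)/c-C\qquad\hbox{in }\Omega\times(0,\infty).
\]
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{lower}]
1. Choose a positive, locally Lipschitz probability density $\pi$ on $(0,\infty)$
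such that $|y\pi'(y)|\le C\pi(y)$, $\pi(y)\ge y/C$ on $(0,1)$, and
\[
\int y^2\pi(y)\,dy=1,\qquad\int\max(1,1/y)\,\pi(y)\,dy\le1+\eta .
\]
For large $n$, a normalized dilate of $\min(y^n+n^{-2}y,\,y^{-n})$ has these
properties. Let $\mu_s(da)=\pi(a/s)\,da/s$, and let $\|\cdot\|$ be the norm of
$L^2(\mu_s)$.

Let $\chi=\chi_M$, where $M$ is chosen in Step 3. For $a\ge s_*$ put
$V_a=\Phi^a-\chi+C_1$. For $a<s_*$ put $V_a=0$ and $e(a)=e(s_*)$. By \eqref{b1}, we
can fix $C_1$, $C_2$ and $s_*$, independently of $M$, so that
$1\le V_a\le a+C_2\le2a$ for $a\ge s_*$. Define
\[
W(x,s)=\Big(\int V_a(x)^2\mu_s(da)\Big)^{1/2},\qquad
\beta=1-\int\frac{V_a}W\,d\mu_s=\frac{\|V-W\|^2}{2W^2}.
\]
For large $s$ we have $1/2\le W\le s+C_2\le2s$.

\noindent2. We claim that
\begin{equation}\label{Ws}
|\partial_sW|\le C_\pi\beta\quad\hbox{in }\Omega,
\end{equation}
where $C_\pi$ depends only on $\pi$. The signed measure $\partial_s\mu_s$ has total
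mass zero, and $|\partial_s\mu_s|\le C\mu_s/s$. Therefore
\[
2W|\partial_sW|\le\frac Cs\int|V_a^2-W^2|\,d\mu_s\le\frac Cs\,2W\,\|V-W\| ,
\]
so that $|\partial_sW|\le C\sqrt\beta\;W/s$. On the other hand, $V_a\le W/2$ when
$a\le W/4$. Hence
\[
\beta\ge\tfrac18\,\mu_s\big((0,W/4]\big)\ge C^{-1}(W/s)^2 .
\]
These two estimates give \eqref{Ws}.

\noindent3. We have $DW=\int(V_a/W)DV_a\,d\mu_s$ and, by the Cauchy-Schwarz
inequality, $\Delta W\ge\int(V_a/W)\Delta V_a\,d\mu_s$. Thus $D(\chi+W)$ is a convex
combination of the $D\Phi^a$ and of $D\chi$, in which $D\chi$ has weight $\beta$.
It follows that
\begin{equation}\label{PW}
P(\chi+W)\le c+\int e(a)\frac{V_a}W\,d\mu_s
+\beta\big(A_0\one_{K_M}-M\one_{\Omega\setminus K_M}\big).
\end{equation}

Inequality \eqref{b3} with $M=1$ gives $\partial_aV_a\ge C_3e'(a)V_a$ for $a>s_*$.
So $\exp(-C_3e(a))V_a$ is nondecreasing in $a\in(0,\infty)$, while
$e(a)\exp(C_3e(a))$ is nonincreasing. Chebyshev's inequality for oppositely
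monotone functions gives
\[
\int e(a)\frac{V_a}W\,d\mu_s\le\int e\exp(C_3e)\,d\mu_s\le\int(e+Ce^2)\,d\mu_s .
\]
On $K_M$, \eqref{b2} gives $|V_a-(\varphi-\chi+C_1)|\le Ce(a)$ for all $a$. Since
$\beta W^2$ is at most the variance of $V$ under $\mu_s$, we have
$\beta\le C\int e^2d\mu_s$ on $K_M$.

Now choose $M\ge(c+1)C_\pi$. By \eqref{Ws} and \eqref{PW}, there is $C_4$ such that
\[
P(\chi+W)+(c+1)|\partial_sW|\le c+\tilde e(s),\qquad
\tilde e(s):=\int(e+C_4e^2)\,d\mu_s .
\]

\noindent4. The function $\tilde e$ decreases to $0$. Let $s'=c+\tilde e(s)$, with
$s(0)$ large, so that $\tilde e(s(0))\le1$. Then $U=\chi+W(\cdot,s(t))-s(t)-C$ is a
subsolution, and $U\le\min u_0$ for large $C$. Hence $u\ge U\ge-s(t)-C$.

Let $F(s)=\int_0^s(e+C_4e^2)$. This function is concave and increasing, so
$F(sy)/y\le\max(1,1/y)F(s)$. Since $s(t)\ge ct$,
\[
s(t)-ct-s(0)\le\frac1c\int_0^{ct}\tilde e
=\frac1c\int_0^\infty\frac{F(cty)}y\,\pi(y)\,dy\le\frac{1+\eta}c\,F(ct).
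\]
Finally $F\le(1+\eta)E+C$, because $e\to0$.
\end{proof}

If \eqref{test} holds, Proposition \ref{lower} and Lemma \ref{limit} give the
convergence of $u+ct$. If it fails, Proposition \ref{lower}, \eqref{up1} and part
(A) give its equivalent. This proves Theorem \ref{main}(B).

\subsubsection{Domains of class $C^2$}

\begin{proof}[\bf Proof of Theorem \ref{smooth}]
We use the notation of Section \ref{C2}. By Theorem \ref{main},
$\sigma(t)\to\infty$.

\noindent1. We first prove that
\begin{equation}\label{close}
\|u(\cdot,t)-w^{\sigma(t)}\|_{L^\infty(\Omega)}\to0 .
\end{equation}
Lemma \ref{layer} applies to both functions, with $s=\sigma(t)$. Their difference
$z$ vanishes on $\partial\Omega$ and satisfies $|Lz|\le C$. By \eqref{bar},
$|z|\le\max_{\{d\ge\delta\}}|z|+C\delta$ for each small $\delta$ and large $t$. The
maximum tends to $0$ by Theorem \ref{main}(A), and \eqref{close} follows.

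\noindent2. Let $\omega(s)=\eps^{\alpha+1}$, which is a multiple of
$s^{-1-1/\alpha}$. By Lemma \ref{der}, $\partial_sw^s\ge-1-C\omega$. So $w^{s_+(t)}$
is a supersolution if $s_+$ is large and
\[
s_+'=\Lambda(s_+)(1-C\omega(s_+)).
\]
To get a subsolution, let $U^s=(1-\theta)w^s+\theta X_s$ with
$\theta=A\Lambda(s)\omega(s)$. We have $|X_s-w^s|\le Cs$ and $|\partial_sX_s|\le1$,
and Lemma \ref{der} gives $\theta+s|\theta'|\le C_A\omega$. Hence
$\|U^s-w^s\|_\infty\to0$. By \eqref{X} and Lemma \ref{der},
\[
P(U^s)\le\Lambda\big(1+CA\omega-c_*A\omega r^{-\alpha-2}\big),\qquad
\partial_sU^s\le-1+C\omega r^{-\alpha-1}+C_A\omega .
\]
Choose $A$ so that $c_*Ar^{-\alpha-2}\ge2Cr^{-\alpha-1}$ in $\Omega$. Then, for a
large constant $A'$, $U^{s_-(t)}$ is a subsolution if $s_-$ is large and
\[
s_-'=\Lambda(s_-)(1+A'\omega(s_-)).
\]
Both barriers equal $g$ on $\partial\Omega$.

\noindent3. Let $S_{t_0}$ be the solution of \eqref{ode} with
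$S_{t_0}(t_0)=\sigma(t_0)$, and take $s_\pm(t_0)=\sigma(t_0)$. By \eqref{close} and
comparison,
\[
s_+(t)-o(1)\le\sigma(t)\le s_-(t)+o(1)
\]
as $t_0\to\infty$, uniformly for $t\ge t_0$. (The difference $u-w^{s_+}$ is a
subsolution of the equation linearized at $w^{s_+}$, whose drift is bounded on
bounded time intervals.) Since $\Lambda$ is decreasing,
\[
\frac d{dt}|s_\pm-S_{t_0}|\le C\Lambda(s_\pm)\omega(s_\pm)\le C\omega(s_\pm)s_\pm' .
\]
As $\omega$ is integrable at infinity, we obtain
\begin{equation}\label{clock}
\lim_{t_0\to\infty}\ \sup_{t\ge t_0}|\sigma(t)-S_{t_0}(t)|=0 .
\end{equation}
For large $t$, all solutions of \eqref{ode} are translates of a fixed solution $S$,
and $S(t+\tau)-S(t)\to c\tau$. So \eqref{clock} shows that $\sigma-S$ has a finite
limit, which is $0$ if $c=0$. If $c>0$, we make it $0$ by translating $S$. Since
$|\partial_sw^s|\le2$ for large $s$, \eqref{close} gives \eqref{shadow}.

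\noindent4. It remains to integrate \eqref{ode} using \eqref{exp}. If $c=0$, then
$(S^{1+1/\alpha})'\to(1+1/\alpha)\kappa$, and $1+1/\alpha=1/(2-m)$.

If $c>0$, then $S\sim ct$ and $S'-c=O(t^{-1/\alpha})$. This is integrable when
$m>3/2$. When $m=3/2$, we get $S=ct+O(\log t)$, so $S'-c-\kappa/(ct)$ is
integrable. When $m<3/2$, we get $S^{-1/\alpha}=(ct)^{-1/\alpha}+O(t^{-2/\alpha})$,
so
\[
\mathcal R'(t)=\big(e(S)-\kappa S^{-1/\alpha}\big)+O(t^{-2/\alpha})
=O(t^{-m/\alpha}).
\]
Note that $m/\alpha>1$ if and only if $m>\sqrt2$.

For the last assertion, start from a constant $f$ for which $c>0$. Modify its
profile $\varphi\in C^2(\Omega)$ inside a ball so that it becomes constant on a
smaller ball, and redefine $f=-\Delta\varphi+|D\varphi|^m-c$. By the uniqueness
result of \cite{LL} recalled in Section \ref{C2}, $(c,\varphi)$ is the ergodic pair
of the new $f$, up to an additive constant in $\varphi$. Theorem \ref{growth}(iii)
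gives $\mathcal R'\ge t^{-m/\alpha}/C$ for large $t$. This is not integrable if
$m\le\sqrt2$.
\end{proof}

\subsection{The case of continuous initial data}\label{general}

Let $u_0\in C(\overline\Omega)$, and choose $\tilde u_0\in C^2(\R^N)$ with
$\|u_0-\tilde u_0\|_\infty\le\eta$. The objects $c$, $\varphi$ and $\kappa$ do not
depend on the initial data. By \eqref{contr}, the functions $u$, $w_\lambda$,
$s_\lambda$ and $E$ change by at most $\eta$, and for large $s$,
\[
\tilde\Lambda(s+\eta)\le\Lambda(s)\le\tilde\Lambda(s-\eta).
\]
A bounded shift of $s$ changes $s^{-1/\alpha}$ by $O(\eps^{\alpha+1})$, and
$\alpha+1>\nu_0$. So Theorem \ref{growth} holds for $u_0$. The last display also
shows that two solutions of \eqref{ode}, one for $\Lambda$ and one for
$\tilde\Lambda$, stay within distance $\eta$ if they start within that distance.
Letting $\eta\to0$, we obtain Theorem \ref{main} for $u_0$.

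In the setting of Theorem \ref{smooth}, $\tilde w^s$ is $2$-Lipschitz in $s$ for
large $s$, and hence $\|w^s-\tilde w^s\|_\infty\le3\eta$. It follows that
\eqref{close} and \eqref{clock} hold for $u_0$, and that
$\|w^s-w^{s'}\|_\infty\to0$ when $s\to\infty$ and $s-s'\to0$. The rest of the proof
of Theorem \ref{smooth} applies without change. \qed

\end{document}
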